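\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\trans}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Log}{Log}

\title{The LU--LC conjecture for qudits and qumodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the LU--LC conjecture for qudits of odd prime dimension and for bosonic modes. It fails for every odd prime $p$: we give two stabiliser states of $p^3-p$ qudits ($40$ qutrits when $p=3$) which are related by local unitaries but not by local Clifford unitaries. It holds for up to $2p+1$ qudits.

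For bosonic modes it holds at every size. Two Gaussian states which are related by local unitaries are related by local Gaussian unitaries, whether they are pure or mixed, and however many modes each party holds. The same is true of infinitely-squeezed stabiliser states with one mode per party. We adopt Booth, Carette and Comfort's description of these families of states as Lagrangian subspaces \cite{bcc}.
\end{abstract}

\noindent\textbf{Keywords and phrases.} Stabiliser states, Gaussian states, local equivalence, multipartite entanglement, Lagrangian relations, divisible codes.

\section{Introduction}

The classification of multipartite entanglement asks when two states differ only by a change of basis at each party, that is, when they are local unitary (LU) equivalent. For stabiliser states there is a more tractable relation, local Clifford (LC) equivalence, which is a problem in symplectic linear algebra. The \emph{LU--LC conjecture}, Problem 28 in the list of Kr\"uger and Werner \cite{problems}, asserts that the two relations coincide.

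For qubits, Ji, Chen, Wei and Ying refuted the conjecture with a pair of $27$-qubit states \cite{jcwy}, and the mechanism behind such pairs is now well understood \cite{tg,cp}. These constructions are specific to characteristic two, and they leave open the case of odd prime dimension. The qubit case is a poor guide here, since the stabiliser formalism is better behaved when $2$ is invertible \cite{gross}.

The same question arises for continuous variables, where Gaussian unitaries take the place of Clifford unitaries. Giedke and Kraus classified Gaussian states under local Gaussian unitaries \cite{gk}, and the action of these unitaries on continuous-variable graph states has been studied in detail \cite{zhang,cg}. Such results classify entanglement only if non-Gaussian local unitaries never merge two classes. This is not automatic: non-Gaussian local operations with classical communication do achieve conversions between Gaussian states which Gaussian ones cannot \cite{gecp}.

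In this paper, we answer both questions.
\begin{center}
\begin{tabular}{lll}
\hline
States & Does LU imply LC? & \\
\hline
$p^3-p$ qudits, $p\geq5$ prime; $40$ qutrits & no & theorem~\ref{thm:counter}\\
at most $2p+1$ qudits, $p$ an odd prime & yes & theorem~\ref{thm:few}\\
infinitely squeezed, one mode per party & yes & theorem~\ref{thm:real}\\
Gaussian, pure or mixed, any numbers of modes & yes & theorem~\ref{thm:gauss}\\
\hline
\end{tabular}
\end{center}
We know of no earlier counterexample in odd prime dimension, and of no earlier proof of the three positive statements. We do not determine the exact size of the smallest counterexample. Nor do we treat states which are infinitely squeezed in only some directions.

Our setting follows the work of Booth, Carette and Comfort \cite{bcc}, which places Gaussian states alongside stabiliser states in the symplectic framework of \cite{ck,gsa}. Qudit states are Lagrangian subspaces over $\Fp$, infinitely-squeezed states are Lagrangian subspaces over $\R$, and Gaussian states are positive Lagrangian subspaces over $\C$. They prove completeness of their calculus by writing a positive subspace as a real symplectomorphism applied to vacua, and then computing the remaining freedom, which for normalisable states consists of the rotations absorbed by the vacuum.

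Our positive results also fix a normal form and study the remaining freedom, but party by party, in the presence of an unknown non-Clifford unitary. For Gaussian states, we find local vacua which the unitary must respect. Only local rotations remain, and these are controlled by traces. For stabiliser states, we find an AP-form which the unitary must respect, and a functional equation for a quadratic form remains. Over $\R$ this equation can be differentiated. Over $\Fp$ it has extra solutions, which come from sums that are divisible by $p$.

\medskip\noindent\textbf{Related work.}

The use of minimal supports to constrain local unitaries is due to Rains \cite{rains} and Van den Nest et al.\ \cite{vdd}. The reduction to diagonal unitaries for qubits is due to Gross and Van den Nest \cite{gvdn} and Zeng et al.\ \cite{zcc}, and Chen et al.\ \cite{chen} obtained related constraints for qudits. Proposition~\ref{prop:monomial} is a version of these results whose proof also applies to distributions. As in \cite{jcwy}, our counterexamples compare a code state with its twist by a quadratic phase. The codes we use are divisible in the sense of Ward \cite{ward}. The differencing argument for theorem~\ref{thm:few} is standard in the theory of non-classical polynomials \cite{tz}.

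For bipartite pure states, theorem~\ref{thm:gauss} follows from the normal form of \cite{br,gecp}. Our choice of vacua adapts the generalised Schmidt decomposition of Carteret et al.\ \cite{chs}, and the last step of the proof is Specht's trace criterion \cite{specht}.

\medskip\noindent\textbf{Structure of paper}

\noindent
In section~\ref{sec:lag}, we review stabiliser states over $\Fp$ and $\R$. Section~\ref{sec:counter} constructs the counterexamples. In section~\ref{sec:rigid}, we reduce local unitary equivalence to a functional equation, which we solve over $\R$ and for few qudits. Section~\ref{sec:gauss} treats Gaussian states. The proofs are collected in appendix~\ref{sec:proofs}.

\section{Lagrangian states}
\label{sec:lag}

In this section, we recall the standard facts about stabiliser states which we need; see \cite{gross,gsa} for finite fields and \cite{folland,bcc} for the reals. Throughout, $p$ is an odd prime and $\K$ is $\Fp$ or $\R$. We put $\chi(t)\coloneqq e^{2\pi i t/p}$ in the first case and $\chi(t)\coloneqq e^{2\pi i t}$ in the second.

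\subsection{Symplectic linear algebra}

Each party $j\in[n]\coloneqq\{1,\dots,n\}$ has a phase space $V_j\coloneqq\K^2$ with the symplectic form $\omega((z,x),(z',x'))\coloneqq zx'-xz'$. For $I\subseteq[n]$, put $V_I\coloneqq\bigoplus_{j\in I}V_j$. The \textbf{support} of a vector $v\in V_{[n]}$ is $\{j\mid v_j\neq0\}$, and its \textbf{weight} is the size of its support.

A subspace $L\subseteq V_{[n]}$ is \textbf{Lagrangian} when $L=L^\perp$. Write $L_I\coloneqq L\cap V_I$. A vector of $V_I$ is orthogonal to the projection of $L$ exactly when it lies in $L^\perp=L$. Therefore:
\begin{equation}\label{eq:dual}
  \text{the projection of $L$ to $V_I$ is the symplectic complement of $L_I$ in $V_I$.}
\end{equation}
We call $L$ \textbf{indecomposable} when there is no partition $[n]=I\sqcup J$ into nonempty sets with $L=L_I\oplus L_J$.

\subsection{Stabiliser states}

Let $\Sch(\K^n)$ be the Schwartz space, and $\Sch'(\K^n)$ the space of tempered distributions. Over $\Fp$ both are just $(\C^p)^{\otimes n}$, integrals are sums, and $\delta_x$ is the basis vector $|x\rangle$. The \textbf{Weyl operators} are
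\[
  (W(z,x)f)(y)\coloneqq\chi(zy-zx/2)f(y-x),\qquad W(v)\coloneqq\textstyle\bigotimes_j W(v_j).
\]
They act irreducibly, and $W(u)W(v)=\chi(\omega(u,v))W(v)W(u)$.

\begin{definition}
A \textbf{stabiliser state} of a Lagrangian subspace $L$ is a nonzero $\psi\in\Sch'(\K^n)$ on which the operators $W(v)$, $v\in L$, act by a character of $L$. We identify states which differ by a scalar. Over $\R$ these are the \textbf{infinitely-squeezed} states.
\end{definition}

The state determines $L$, and the stabiliser states of $L$ form one orbit under the Weyl operators. The AP-form of \cite{gsa,bcc} has the following expression in terms of wave-functions:

\begin{proposition}[AP-form]
The Lagrangian subspaces correspond bijectively to pairs of a subspace $C\subseteq\K^n$ and a quadratic form $Q$ on $C$, by
\[
  L_{C,Q}\coloneqq\{(z,x)\mid x\in C \text{ and } z\cdot y=B(x,y)\text{ for all }y\in C\},
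\]
where $B(x,y)\coloneqq Q(x+y)-Q(x)-Q(y)$. One stabiliser state of $L_{C,Q}$ is
\[
  \psi_{C,Q}\coloneqq\int_C\chi(Q(x))\,\delta_x\,dx .
\]
\end{proposition}

\subsection{Local equivalence}

A unitary on $L^2(\K)$ is \textbf{Clifford} when it conjugates Weyl operators to multiples of Weyl operators. It then acts on $\K^2$ by an element of $\SL_2(\K)$, and every element arises. Examples are the \textbf{squeezing maps}, which send $\delta_y$ to a multiple of $\delta_{ay}$, and the \textbf{shears} $\delta_y\mapsto\chi(by^2)\delta_y$. Over $\R$, the Clifford unitaries are the Gaussian unitaries.

In order to act on distributions, a unitary has to preserve the test functions. Call it \textbf{admissible} when it restricts to a homeomorphism of the Schwartz space. Clifford unitaries are admissible, and over $\Fp$ every unitary is.

\begin{definition}
Stabiliser states $\psi,\psi'$ are \textbf{LU-equivalent} when $\psi'\propto(U_1\otimes\dots\otimes U_n)\psi$ for admissible unitaries $U_j$. They are \textbf{LC-equivalent} when the $U_j$ can be chosen to be Clifford.
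\end{definition}

Thus LC-equivalence means that $L'=(S_1\oplus\dots\oplus S_n)L$ for some $S_j\in\SL_2(\K)$.

\section{Counterexamples for qudits}
\label{sec:counter}

In this section $\K=\Fp$. We look for a quadratic phase on a code which is a product of one-qudit phases, but not a product of one-qudit shears.

\subsection{A code on a quadric}

Let $E\cong\Fp^5$ be the space of pairs $(t,X)$ of a scalar and a $2\times2$ matrix. Each such pair $(\tau,g)$ defines a linear form $\ell_{\tau,g}(t,X)\coloneqq\tau t+\tr(gX)$ on $E$.

\begin{definition}\label{def:code}
Let $\ell_1,\dots,\ell_n$ be the forms $\ell_{1,g}$ for $g\in\SL_2(\Fp)$. If $p=3$, we also include $\ell_{0,g}$ for one matrix $g$ from each of the $16$ pairs $\pm g$ of rank-one matrices. So $n=p^3-p$ for $p\geq5$, and $n=40$ for $p=3$. Let $C\subseteq\Fp^n$ be the image of $(\ell_1,\dots,\ell_n)\colon E\to\Fp^n$, and put
\[
  Q(t,X)\coloneqq t^2+2\det X .
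\]
\end{definition}

\begin{lemma}\label{lem:code}
For every nonzero point of $E$, at least $12$ of the forms $\ell_j$ are nonzero. Moreover, every $\ell_j$ occurs in a linear relation among exactly three of the forms.
\end{lemma}

In particular $E\cong C$, and we regard $Q$ as a quadratic form on $C$. All of our forms satisfy $\tau^2=\det g$. This puts their squares in a hyperplane, which misses $Q$:

\begin{lemma}\label{lem:span}
$Q$ is not an $\Fp$-linear combination of $\ell_1^2,\dots,\ell_n^2$.
\end{lemma}

However, we do obtain $Q$ if we add up the squares in the integers and divide by $p$. Let $f\colon\Fp\to\{0,\dots,p-1\}$ send $y$ to the residue of $y^2$.

\begin{proposition}\label{prop:identity}
For all $(t,X)\in E$,
\[
  \sum_{j=1}^n f(\ell_j(t,X))\equiv-p\,Q(t,X)\pmod{p^2}.
\]
\end{proposition}

\subsection{Failure of the conjecture}

Let $T$ be the one-qudit unitary $T|y\rangle\coloneqq e^{-2\pi i f(y)/p^2}|y\rangle$.

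\begin{theorem}\label{thm:counter}
For every odd prime $p$, the stabiliser states of definition~\ref{def:code} satisfy $T^{\otimes n}\psi_{C,0}=\psi_{C,Q}$, but they are not LC-equivalent.
\end{theorem}

For a composite dimension $d$, one defines stabiliser states and Clifford unitaries using the shift and clock operators on $\C^{\Z/d\Z}$. Together with the qubit case, we obtain:

\begin{corollary}\label{cor:alld}
The LU--LC conjecture fails in every finite local dimension $d\geq2$.
\end{corollary}

\section{Rigid stabiliser states}
\label{sec:rigid}

In this section, we show that the previous construction needs both a finite field and many parties.

\subsection{Reduction to a functional equation}

We first dispose of tensor products and of very small systems.

\begin{lemma}\label{lem:reduce}
If LU-equivalence implies LC-equivalence for indecomposable stabiliser states of $m$ parties whenever $3\leq m\leq n$, then it does so for all stabiliser states of $n$ parties.
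\end{lemma}

A \textbf{local symmetry} of $\psi$ on $I$ is a product $\bigotimes_{j\in I}O_j$ of admissible unitaries which has $\psi$ as an eigenvector. Local unitaries transport local symmetries, and these are constrained as follows:

\begin{lemma}\label{lem:commutator}
Let $\psi$ be a stabiliser state of $L$, and $O$ a local symmetry of $\psi$ on $I$. Suppose that $J\subseteq I$ satisfies $L_J=0$, and that $w\in L$ vanishes on $I\setminus J$. Then $O_j$ commutes with $W(w_j)$ up to a scalar, for each $j\in J$. If $J=\{j\}$, they commute exactly.
\end{lemma}

It follows that each $U_j$ permutes a suitable position basis, up to weights. In the AP-form for these bases, we get:

\begin{proposition}\label{prop:monomial}
Let $\psi,\psi'$ be LU-equivalent indecomposable stabiliser states of $n\geq3$ parties. Then they are LC-equivalent to states $\psi_{C,Q}$ and $\psi_{C',Q'}$, respectively, with the following property. There are bijections $\pi_j\colon\K\to\K$ and functions $f_j\colon\K\to\R/\Z$, all vanishing at $0$, such that $\pi\coloneqq\pi_1\times\dots\times\pi_n$ maps $C$ onto $C'$ and
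\begin{equation}\label{eq:functional}
  \exp\Bigl(2\pi i\sum_j f_j(x_j)\Bigr)=\chi\bigl(Q'(\pi(x))-Q(x)\bigr)\qquad\text{for all }x\in C.
\end{equation}
If $\K=\R$, then the $\pi_j$ are diffeomorphisms and the $f_j$ are smooth.
\end{proposition}

\subsection{Infinitely-squeezed states}

Over the reals, the second-order Taylor expansion of equation~\eqref{eq:functional} is again a solution, and it consists of squeezing maps and shears.

\begin{theorem}\label{thm:real}
For $\K=\R$ and every $n$, LU-equivalent stabiliser states are LC-equivalent.
\end{theorem}

\subsection{Few qudits}

Over $\Fp$, finite differences can replace derivatives, provided that at most $p$ of them are needed.

\begin{lemma}\label{lem:difference}
Let $\ell_1,\dots,\ell_r$ be nonzero, pairwise non-proportional linear forms on a finite-dimensional $\Fp$-vector space, with $r\leq2p+1$. Let $R$ be a quadratic form, and let $f_k\colon\Fp\to\R/\Z$ vanish at $0$. If $\sum_kf_k(\ell_k(x))=R(x)/p$ for all $x$, then $R$ is a linear combination of the $\ell_k^2$.
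\end{lemma}

\begin{theorem}\label{thm:few}
For $\K=\Fp$ and $n\leq2p+1$, LU-equivalent stabiliser states are LC-equivalent.
\end{theorem}

So the least number $n_p$ of qudits in a counterexample is finite but unbounded in $p$. We have $2p+2\leq n_p\leq p^3-p$ for $p\geq5$, and $8\leq n_3\leq40$.

\section{Gaussian states}
\label{sec:gauss}

We now turn to normalisable Gaussian states. Here each party may hold any finite number of modes, and the local unitaries are completely arbitrary.

\subsection{Positive Lagrangian subspaces in Fock space}

We use the Bargmann representation; see \cite{folland,weedbrook} for details. The state space of $m$ modes is the Fock space $\mathcal F(H)$ of entire functions on $H=\C^m$. The vacuum is $\Omega\coloneqq1$. The vectors $E_v(z)\coloneqq\exp(v^\trans z)$ satisfy $\langle E_v,f\rangle=f(\bar v)$.

A linear or antilinear contraction $w$ has a second quantisation $\Gamma(w)$, of the same kind, determined by $\Gamma(w)E_v=E_{wv}$. It is multiplicative in $w$. If $w$ is a linear endomorphism with $\|w\|<1$, then
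\begin{equation}\label{eq:trace}
  \tr\Gamma(w)=\det(1-w)^{-1}.
\end{equation}

\begin{definition}
A \textbf{centred Gaussian vector} is a unit vector $c\exp(z^\trans Az/2)$, where $A$ is a complex symmetric matrix with $\|A\|<1$ and $|c|=\det(1-A\bar A)^{1/4}$.
\end{definition}

The components of $\partial-Az$ annihilate this vector, and they span a strictly positive Lagrangian subspace of the complexified phase space. Real symplectomorphisms act by the metaplectic unitaries, in which we include the global phases. These act transitively on the centred Gaussian vectors. Those which fix the vacuum are the \textbf{rotations} $\Gamma(u)$ with $u$ unitary, which send $A$ to $uAu^\trans$. This is the strictly positive case of the normal form in \cite{bcc}. It has the following consequences:

\begin{lemma}\label{lem:gaussfacts}
\leavevmode
\begin{enumerate}
  \item Contracting some modes of a centred Gaussian vector with a centred Gaussian vector gives a nonzero multiple of a centred Gaussian vector.
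  \item The centred Gaussian vectors form a norm-closed set. Those whose overlap with a given one has modulus at least $\varepsilon>0$ form a compact set.
  \item A reduced state of a centred Gaussian vector has a simple largest eigenvalue, with a centred Gaussian eigenvector.
\end{enumerate}
\end{lemma}

\subsection{Loopless forms}

Let $H=\bigoplus_jH_j$, where $H_j$ contains the modes of party $j$, and divide $A$ into blocks $A_{ij}$. We call a centred Gaussian vector \textbf{loopless} when $A_{jj}=0$ for all $j$. Let $a_{ij}\colon H_j\to H_i$ be the antilinear map $v\mapsto A_{ij}\bar v$. We can find loopless forms which are compatible with a given non-Gaussian equivalence:

\begin{proposition}\label{prop:loopless}
Let $\psi,\psi'\in\bigotimes_j\mathcal F(H_j)$ be centred Gaussian vectors such that $\psi'=(\bigotimes_jT_j)\psi$, for operators with $\|T_j\|\leq1$. After applying local metaplectic unitaries to $\psi$ and $\psi'$, and changing the $T_j$ accordingly, both vectors are loopless, and for $i\neq j$ their matrices $A,A'$ satisfy
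\begin{equation}\label{eq:intertwine}
  \Gamma(a'_{ij})=T_i\,\Gamma(a_{ij})\,T_j^*\qquad\text{and}\qquad T_i^*T_i\,\Gamma(a_{ij})=\Gamma(a_{ij}).
\end{equation}
\end{proposition}

The operators $T_j$ need not preserve the number of particles. Nevertheless, an equivalence between the second quantisations forces one between the original maps:

\begin{proposition}\label{prop:rotation}
If the matrices of two loopless vectors satisfy equation~\eqref{eq:intertwine}, then $A'=uAu^\trans$ for some $u=\bigoplus_ju_j$ with each $u_j$ unitary.
\end{proposition}

\subsection{Local equivalence of Gaussian states}

Passing to purifications, we obtain the Gaussian form of the conjecture, even for approximate equivalence.

\begin{theorem}\label{thm:gauss}
Let $\rho,\rho'$ be Gaussian density operators on $\bigotimes_{j=1}^nL^2(\R^{m_j})$. The following conditions are equivalent:
\begin{enumerate}
  \item $\rho'=G\rho G^*$ for a product $G=\bigotimes_jG_j$ of Gaussian unitaries;
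  \item $\rho'=U\rho U^*$ for a product $U=\bigotimes_jU_j$ of unitaries;
  \item $\rho'$ is a trace-norm limit of states $U\rho U^*$ with $U$ as in condition 2.
\end{enumerate}
\end{theorem}

Hence every classification of Gaussian states under local Gaussian unitaries, such as that of \cite{gk}, is also their classification under all local unitaries.

Theorem~\ref{thm:real} allows infinite squeezing, and theorem~\ref{thm:gauss} allows several modes per party. One cannot allow both:

\begin{example}
In terms of the Hermite functions, the infinitely-squeezed Bell state is $\delta(x-y)=\sum_kh_k(x)h_k(y)$. Let $\Theta\colon L^2(\R^2)\to L^2(\R)$ relabel the Hermite basis by Cantor's pairing function. This function and its inverse grow polynomially, so $\Theta$ is an isomorphism of Schwartz spaces. Moreover, $\Theta\otimes\Theta$ turns two Bell states into one.

Place four parties on a cycle whose edges carry $2,1,2,1$ Bell states, so that each party holds three modes. If each party applies $\Theta$ to its double edge and $\Theta^{-1}$ to its single edge, the edges carry $1,2,1,2$ Bell states. No local Gaussian unitary does this, because $\dim L_{\{1,2\}}$ changes from $4$ to $2$.
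\end{example}

\begin{thebibliography}{99}
\small

\bibitem{bcc} R.~I. Booth, T.~Carette, and C.~Comfort. Complete equational theories for classical and quantum Gaussian relations, 2024. arXiv:2403.10479.

\bibitem{gsa} R.~I. Booth, T.~Carette, and C.~Comfort. Graphical symplectic algebra, 2024. arXiv:2401.07914.

\bibitem{br} A.~Botero and B.~Reznik. Modewise entanglement of Gaussian states. \emph{Phys. Rev. A}, 67:052311, 2003.

\bibitem{chs} H.~A. Carteret, A.~Higuchi, and A.~Sudbery. Multipartite generalization of the Schmidt decomposition. \emph{J. Math. Phys.}, 41:7932--7939, 2000.

\bibitem{chen} X.~Chen, H.~Chung, A.~W. Cross, B.~Zeng, and I.~L. Chuang. Subsystem stabilizer codes cannot have a universal set of transversal gates for even one encoded qudit. \emph{Phys. Rev. A}, 78:012353, 2008.

\bibitem{cg} G.~Ciliberto and F.~Grosshans. Graphical rigidity of continuous variable graph states under Gaussian local transformations, 2026. arXiv:2610.31933.

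\bibitem{cp} N.~Claudet and S.~Perdrix. Local equivalence of stabilizer states: a graphical characterisation. In \emph{STACS}, 2025.

\bibitem{ck} C.~Comfort and A.~Kissinger. A graphical calculus for Lagrangian relations. \emph{EPTCS}, 372:338--351, 2022.

\bibitem{folland} G.~B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem{gecp} G.~Giedke, J.~Eisert, J.~I. Cirac, and M.~B. Plenio. Entanglement transformations of pure Gaussian states. \emph{Quantum Inf. Comput.}, 3:211--223, 2003.

\bibitem{gk} G.~Giedke and B.~Kraus. Gaussian local unitary equivalence of $n$-mode Gaussian states and Gaussian transformations by local operations with classical communication. \emph{Phys. Rev. A}, 89:012335, 2014. arXiv:1311.0509.

\bibitem{groechenig} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{gross} D.~Gross. Hudson's theorem for finite-dimensional quantum systems. \emph{J. Math. Phys.}, 47:122107, 2006.

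\bibitem{gvdn} D.~Gross and M.~Van den Nest. The LU-LC conjecture, diagonal local operations and quadratic forms over GF(2). \emph{Quantum Inf. Comput.}, 8:263--281, 2008.

\bibitem{jcwy} Z.~Ji, J.~Chen, Z.~Wei, and M.~Ying. The LU-LC conjecture is false. \emph{Quantum Inf. Comput.}, 10:97--108, 2010.

\bibitem{problems} O.~Kr\"uger and R.~F. Werner. Some open problems in quantum information theory, 2005. arXiv:quant-ph/0504166.

\bibitem{rains} E.~M. Rains. Quantum codes of minimum distance two. \emph{IEEE Trans. Inf. Theory}, 45:266--271, 1999.

\bibitem{specht} W.~Specht. Zur Theorie der Matrizen II. \emph{Jahresber. Deutsch. Math.-Verein.}, 50:19--23, 1940.

\bibitem{tz} T.~Tao and T.~Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. \emph{Ann. Comb.}, 16:121--188, 2012.

\bibitem{tg} N.~Tsimakuridze and O.~G\"uhne. Graph states and local unitary transformations beyond local Clifford operations. \emph{J. Phys. A}, 50:195302, 2017.

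\bibitem{uhlmann} A.~Uhlmann. The ``transition probability'' in the state space of a $*$-algebra. \emph{Rep. Math. Phys.}, 9:273--279, 1976.

\bibitem{vdd} M.~Van den Nest, J.~Dehaene, and B.~De Moor. Local unitary versus local Clifford equivalence of stabilizer states. \emph{Phys. Rev. A}, 71:062323, 2005.

\bibitem{ward} H.~N. Ward. Divisible codes. \emph{Arch. Math.}, 36:485--494, 1981.

\bibitem{weedbrook} C.~Weedbrook, S.~Pirandola, R.~Garc\'ia-Patr\'on, N.~J. Cerf, T.~C. Ralph, J.~H. Shapiro, and S.~Lloyd. Gaussian quantum information. \emph{Rev. Mod. Phys.}, 84:621--669, 2012.

\bibitem{zcc} B.~Zeng, A.~Cross, and I.~L. Chuang. Transversality versus universality for additive quantum codes. \emph{IEEE Trans. Inf. Theory}, 57:6272--6284, 2011.

\bibitem{zhang} J.~Zhang. Graphical description of local Gaussian operations for continuous-variable weighted graph states. \emph{Phys. Rev. A}, 78:052307, 2008.

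\end{thebibliography}

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs of section~\ref{sec:counter}}

Let $\eta$ be the quadratic character of $\Fp$, with $\eta(0)=0$. Let $N_X(s)$ be the number of $g\in\SL_2(\Fp)$ with $\tr(gX)=s$, and write $[\,\cdot\,]$ for the indicator of a condition.

\begin{lemma}\label{lem:count}
With $D\coloneqq\det X$,
\[
  N_X(s)=\begin{cases}
    p^2+p\,\eta(s^2-4D)&\text{if }D\neq0,\\
    p^2-p\,[s=0]&\text{if $X$ has rank one},\\
    (p^3-p)\,[s=0]&\text{if }X=0.
  \end{cases}
\]
\end{lemma}
\begin{proof}
If $D\neq0$, then $gX$ runs once through the matrices of determinant $D$. Such a matrix with trace $s$ has diagonal $(a,s-a)$, and its off-diagonal entries satisfy $bc=a(s-a)-D$. There are $2p-1$ solutions $(b,c)$ if the right-hand side vanishes, and $p-1$ otherwise. It vanishes for $1+\eta(s^2-4D)$ values of $a$, which gives the first formula.

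If $X=uv^\trans$ has rank one, then $\tr(gX)=v^\trans gu$, and $gu$ takes each nonzero value in $\Fp^2$ exactly $p$ times. This gives the second formula. The third is immediate.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:code}]
If $X=0$ and $t\neq0$, then no $\ell_{1,g}$ vanishes at $(t,X)$. If $X\neq0$, at most $p^2+p$ of them vanish, by lemma~\ref{lem:count}. So at least $p^3-p^2-2p\geq12$ are nonzero.

For a nonzero nilpotent matrix $\nu$, the matrices $g(1\pm\nu)$ lie in $\SL_2(\Fp)$, and
\[
  \ell_{1,g(1+\nu)}+\ell_{1,g(1-\nu)}-2\ell_{1,g}=0 .
\]
For a rank-one matrix $uv^\trans$, write $v=v_1+v_2$ with $v_1,v_2$ independent. Then $\ell_{0,uv^\trans}=\ell_{0,uv_1^\trans}+\ell_{0,uv_2^\trans}$. When $p=3$, these are three different forms from our list, up to sign.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:span}]
For a quadratic form $P$ on $E$, let $P_0$, $P_1$ and $P_2$ be the coefficients of $t^2$, $X_{11}X_{22}$ and $X_{12}X_{21}$. Put $\lambda(P)\coloneqq2P_0-P_1+P_2$. Then
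\[
  \lambda(\ell_{\tau,g}^2)=2\tau^2-2g_{11}g_{22}+2g_{12}g_{21}=2(\tau^2-\det g),
\]
which is zero for each $\ell_j$. On the other hand, $\lambda(Q)=2-2-2=-2\neq0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:identity}]
The forms $\ell_{1,g}$ contribute $F\coloneqq\sum_sN_X(s)f(t+s)$. Each $N_X(s)$ is divisible by $p$, so $F$ modulo $p^2$ depends only on $f$ modulo $p$.

If $D=0$, then $N_X(s)\equiv-p\,[s=0]\pmod{p^2}$, and so $F\equiv-pt^2$, as required. If $D\neq0$, then $F\equiv p\Sigma\pmod{p^2}$, where
\[
  \Sigma\coloneqq\sum_{s\in\Fp}(s^2-4D)^{(p-1)/2}(t+s)^2\in\Fp .
\]
The sum $\sum_ss^k$ is $-1$ if $k$ is a positive multiple of $p-1$, and $0$ otherwise. The summand of $\Sigma$ is monic of degree $p+1$ in $s$, and its coefficient of $s^{p-1}$ is
\[
  t^2-4D\cdot\tfrac{p-1}{2}=t^2+2D=Q(t,X).
\]
For $p\geq5$ we have $p+1<2(p-1)$, so $\Sigma=-Q(t,X)$, and the proof is complete.

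For $p=3$, the term $s^4$ also contributes, and $F\equiv-3Q(t,X)-3[D\neq0]\pmod9$. Here $f(y)=[y\neq0]$. So the $16$ further forms contribute the number of pairs of projective points $u,v$ with $v^\trans Xu\neq0$. This number is $12$, $9$ or $0$ when $X$ has rank $2$, $1$ or $0$. It is therefore congruent to $3[D\neq0]$ modulo $9$, which cancels the extra term.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:counter}]
By proposition~\ref{prop:identity}, $T^{\otimes n}$ multiplies $|x\rangle$ by $\chi(Q(x))$ for each $x\in C$. This proves the first claim.

Suppose that $S=\bigoplus_jS_j$, with $S_j\in\SL_2(\Fp)$, maps $L_{C,0}$ onto $L_{C,Q}$. By lemma~\ref{lem:code}, every vector $(z,x)$ of weight three in either subspace has $x=0$. By the same lemma, for each $j$ there is a vector $(z,0)\in L_{C,0}$ of weight three with $z_j\neq0$. Since $S$ preserves weights, $S_j$ preserves the line $x=0$. Hence
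\[
  S_j(z,x)=(\alpha_jz+\beta_jx,\ \alpha_j^{-1}x)
\]
for some $\alpha_j\neq0$ and $\beta_j$.

Take $y\in C$. It is the $x$-part of a vector of $L_{C,Q}=SL_{C,0}$, so $(\alpha_jy_j)_j\in C$. Therefore $(0,(\alpha_jy_j)_j)\in L_{C,0}$, and its image $((\alpha_j\beta_jy_j)_j,y)$ lies in $L_{C,Q}$. By the definition of $L_{C,Q}$,
\[
  \sum_j\alpha_j\beta_jy_j^2=B(y,y)=2Q(y).
\]
This holds for all $y\in C$, contradicting lemma~\ref{lem:span}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:alld}]
Take a counterexample $\psi,\psi'$ in a prime dimension $q$ dividing $d$, from theorem~\ref{thm:counter} or, if $q=2$, from \cite{jcwy}. Discarding unentangled qudits, we may assume that all one-qudit reduced states have full rank.

Embed $\C^q$ in $\C^d$ by $\iota|y\rangle\coloneqq|dy/q\rangle$. Let $\mathsf X$ and $\mathsf Z$ be the shift and clock operators on $\C^d$. The image of $\iota$ is the fixed space of $\mathsf Z^q$. The Pauli operators which preserve it are the multiples of $\mathsf X^{ad/q}\mathsf Z^b$, and they restrict to the Pauli operators on $\C^q$. So $\iota^{\otimes n}\psi$ and $\iota^{\otimes n}\psi'$ are stabiliser states, and they are LU-equivalent.

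Each factor of a local Clifford unitary between them preserves the support $\iota(\C^q)$ of the reduced state. It therefore restricts to a Clifford unitary on $\C^q$, which would make $\psi$ and $\psi'$ LC-equivalent.
\end{proof}

\subsection{Proofs of section~\ref{sec:rigid}}

\begin{proof}[Proof of lemma~\ref{lem:reduce}]
If $L=L_I\oplus L_J$, then $\psi$ is a tensor product of stabiliser states. Conversely, if $\psi=\psi_I\otimes\psi_J$, then $\psi_I$ is an eigenvector of $W(v_I)$ for all $v\in L$. So the projection of $L$ to $V_I$ is isotropic, and it is contained in $L_I$ by \eqref{eq:dual}. Thus $L=L_I\oplus L_J$.

It follows that LU-equivalent states decompose along the same partitions, into LU-equivalent factors. It remains to treat indecomposable states of one or two parties. For one party, $\SL_2(\K)$ is transitive on lines. For two, $L$ is the graph of a linear map $V_1\to V_2$ of determinant $-1$, and any two such maps differ by an element of $\SL_2(\K)$.
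\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:commutator}]
Since $\psi$ is an eigenvector of both $O$ and $W(w)$, it is fixed by the commutator $P\coloneqq OW(w)O^{-1}W(w)^{-1}$. This is a product operator which acts only on $J$. It suffices to show that $P=1$, since its tensor factors are then scalars.

Let $\mathcal E\subseteq\Sch'(\K^J)$ be the nonzero space of contractions of $\psi$ with test functions on the other parties. By \eqref{eq:dual}, $L$ projects onto $V_J$, so $\mathcal E$ is invariant under all Weyl operators on $J$. For $h\in\Sch(\K^J)$, the test function $h'\coloneqq P^*h-h$ is orthogonal to $\mathcal E$. Hence $\langle h',W(u)\xi\rangle=0$ for a fixed nonzero $\xi\in\mathcal E$ and all $u\in V_J$.

This forces $h'=0$. Over $\Fp$, the reason is irreducibility. Over $\R$, it is that the short-time Fourier transform with a nonzero Schwartz window is injective on tempered distributions \cite[section~11.2]{groechenig}. So $P=1$.
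\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:monomial}]
Let $\psi'\propto(\bigotimes_jU_j)\psi$, and let $L,L'$ be the Lagrangian subspaces. By indecomposability, neither has a vector of weight one. Fix a party $j$.

\medskip\noindent\emph{Step 1: an invariant.}
For $I\ni j$, let $M(I)\subseteq V_j$ be the projection of $L_I$. Let $\mathcal O(I)$ be the group of $j$-th factors of the local symmetries of $\psi$ on $I$. Define $M'(I)$ and $\mathcal O'(I)$ likewise, so that $\mathcal O'(I)=U_j\mathcal O(I)U_j^*$.

The group $\mathcal O(I)$ contains $W(M(I))$. If $u\in V_j$ is orthogonal to $M(I)$, then \eqref{eq:dual} gives $w\in L$ with $w_j=u$ which vanishes on $I\setminus\{j\}$. So by lemma~\ref{lem:commutator}, $\mathcal O(I)$ commutes with $W(M(I)^\perp)$.

A line in $V_j$ is its own complement, and the commutant of its Weyl operators is abelian. Thus $\mathcal O(I)$ consists of scalars if $\dim M(I)=0$, is abelian but not scalar if $\dim M(I)=1$, and is non-abelian if $\dim M(I)=2$. It follows that $\dim M(I)=\dim M'(I)$ for all $I\ni j$.

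\medskip\noindent\emph{Step 2: a preserved position algebra.}
We claim that, after composing $U_j$ on both sides with Clifford unitaries, conjugation by $U_j$ and by $U_j^*$ sends every $W(z,0)$ to a multiplication operator. By \eqref{eq:dual}, $M([n])=V_j$. Choose $I\ni j$ minimal with $M(I)\neq0$.

Suppose that $\dim M(I)=1$. Use Clifford unitaries to make both $M(I)$ and $M'(I)$ the line $x=0$. Then $U_jW(z,0)U_j^*\in\mathcal O'(I)$ commutes with all $W(z',0)$, so it is a multiplication operator. The same applies to $U_j^*$.

Suppose that $\dim M(I)=2$, and take $i\in I\setminus\{j\}$. By minimality, the kernel of $L'_I\to V_i$ is contained in the kernel of $L'_I\to V_j$. The latter has codimension two, so the two kernels are equal. As this holds for all $i$, the kernels are zero, and every projection $L'_I\to V_i$ is an isomorphism. If $|I|=2$, then $L'_I$ is Lagrangian in $V_I$, contradicting indecomposability. So $|I|\geq3$, and $L'_{\{i,j\}}=0$.

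Given $u\in V_j$, there is now $u'\in V_i$ such that $u+u'$ is orthogonal to $L'_I$. By \eqref{eq:dual}, it is the projection to $V_I$ of some $w\in L'$. Lemma~\ref{lem:commutator}, with $J=\{i,j\}$, shows that each $O_j\in\mathcal O'(I)$ commutes with $W(u)$ up to a scalar. This scalar is a character of $u$, so by irreducibility $O_j$ is a multiple of a Weyl operator. Since $\mathcal O(I)$ contains all Weyl operators, $U_j$ is Clifford, and the claim holds in this case too.

\medskip\noindent\emph{Step 3: the action on position states.}
Let $U_j^*W(z,0)U_j$ be multiplication by $m_z$. Over $\R$, the function $m_z$ is smooth, because the operator preserves $\Sch(\R)$. Then $W(z,0)U_j\delta_y=m_z(y)U_j\delta_y$ for all $z$. So $U_j\delta_y$ is a stabiliser state of the line $x=0$, that is,
\[
  U_j\delta_y=c_j(y)\,\delta_{\pi_j(y)}\qquad\text{with }c_j(y)\neq0 .
\]
The same holds for $U_j^*$, so $\pi_j$ is a bijection. For a test function $h$ we have $(U_j^*h)(y)=\overline{c_j(y)}\,h(\pi_j(y))$. Over $\R$, taking $h(y)=e^{-y^2}$ and $h(y)=ye^{-y^2}$ shows that $\pi_j$ and $c_j$ are smooth. By symmetry, so is $\pi_j^{-1}$.

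\medskip\noindent\emph{Step 4: the equation.}
Composing with Weyl operators preserves the form found in step 3. So we may assume that $\psi=\psi_{C,Q}$, and translate $\psi'$ so that $\pi(0)=0$. Now $\psi'$ is proportional to the image under $\pi$ of the measure $\chi(Q(x))\prod_jc_j(x_j)\,dx$ on $C$. Its support is therefore $\pi(C)$, which contains $0$. After a further Weyl operator $W(z,0)$, we have $\psi'=\psi_{C',Q'}$ with $C'=\pi(C)$.

Let $2\pi f_j(y)$ be the argument of $c_j(y)/c_j(0)$. Over $\R$, the change of variables $\pi\colon C\to C'$ only multiplies densities by a positive function. Comparing the arguments of the two densities, normalised at $x=0$, gives equation~\eqref{eq:functional}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:real}]
By lemma~\ref{lem:reduce}, we may apply proposition~\ref{prop:monomial}. Lift each $f_j$ to a smooth real function vanishing at $0$. Since $C$ is connected,
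\[
  \sum_jf_j(x_j)=Q'(\pi(x))-Q(x)\qquad\text{for }x\in C.
\]
The derivative $\Lambda$ of $\pi$ at $0$ is an invertible diagonal matrix, and $\Lambda C=C'$. Comparing terms of second order at $0$ gives
\[
  Q'(\Lambda x)=Q(x)+\sum_j\tfrac12f_j''(0)\,x_j^2 .
\]
So the shears by $\frac12f_j''(0)$, followed by the squeezing maps by $\Lambda_{jj}$, send $\psi_{C,Q}$ to a multiple of $\psi_{C',Q'}$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:difference}]
Fix $k$, and sort the other forms $\ell_i$ into classes according to the plane spanned by $\ell_k$ and $\ell_i$. A plane contains $p+1$ lines, so each class has at most $p$ members. List these at most $2p$ forms class by class. For $m=1,\dots,p$, let group $m$ consist of the forms in positions $m$ and $m+p$, if there are any.

Two forms in one group belong to different classes, so $\ell_k$ is not in the span of any group. Hence there is a vector $h_m$ with $\ell_k(h_m)=1$ on which the forms of group $m$ vanish.

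Apply the difference operators in the directions $h_1,\dots,h_p$ to the given identity. They kill every term with $i\neq k$. They also kill $R/p$, since $p\geq3$. What remains is $\Delta^pf_k=0$, where $(\Delta g)(y)\coloneqq g(y+1)-g(y)$.

On functions on $\Fp$ we have $(1+\Delta)^p=1$. Expanding, $\Delta^p+p\Delta(1-\Delta P(\Delta))=0$ for some integer polynomial $P$. Thus $g\coloneqq p\Delta f_k$ satisfies $g=\Delta P(\Delta)g$. Iterating, $g=\Delta^pP(\Delta)^pg=0$. So $pf_k$ is constant, and hence zero.

We can therefore write $f_k=F_k/p$, for a polynomial $F_k$ over $\Fp$ of degree at most $p-1$. The polynomial $\sum_kF_k(\ell_k(x))-R(x)$ has degree at most $p-1$ and vanishes at every point, so it is zero. Its homogeneous part of degree two expresses $R$ as a combination of the $\ell_k^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:few}]
By lemma~\ref{lem:reduce}, we may apply proposition~\ref{prop:monomial}. Let $\ell_j$ be the $j$-th coordinate, regarded as a linear form on $C$. It is nonzero by indecomposability. Note that $\pi$ preserves the supports of vectors.

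If $\dim C=1$, then $C$ and $C'$ are lines spanned by vectors of full support. Squeezing maps identify them, and one shear then identifies the quadratic forms. So assume that $\dim C\geq2$. We first show that each $\pi_j$ is linear. Let $J$ be the set of $i$ for which $\ell_i$ is proportional to $\ell_j$. It is a proper subset of $[n]$.

\medskip\noindent\emph{Case 1: $\ell_j$ is in the span of the $\ell_i$ with $i\notin J$.}
A minimal such expression gives a set $I\ni j$, with $|I|\geq3$, on which $C$ projects onto a hyperplane $\sum_{i\in I}c_ix_i=0$ with all $c_i\neq0$. The projection of $C'$ is its image under $\pi$. This has the same cardinality and no vector of weight one, so it is a hyperplane $\sum_{i\in I}c_i'x_i=0$ with all $c'_i\neq0$.

Put $g_i(y)\coloneqq c_i'\pi_i(y/c_i)$, and take distinct $i,k\in I\setminus\{j\}$. Setting the other coordinates to zero, we get
\[
  g_j(a)+g_i(b)+g_k(-a-b)=0\qquad\text{for all }a,b\in\Fp .
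\]
The cases $b=0$ and $a=0$ give $g_j(y)=g_i(y)=-g_k(-y)$. So $g_j$ is additive, and $\pi_j$ is linear.

\medskip\noindent\emph{Case 2: $\ell_j$ is not in that span.}
Then there is $b\in C$ with support $J$ and $b_j=1$. We have $C=\Fp b\oplus C_0$, where $C_0\coloneqq\ker\ell_j$ vanishes on $J$. The vectors of $C$ supported in $J$ are the multiples of $b$. Hence the vectors of $C'$ supported in $J$ form a line $\Fp b'$, where we normalise $b'_j=1$. Then $\pi(tb+y)=\pi_j(t)b'+\pi(y)$ for $y\in C_0$.

The left-hand side of equation~\eqref{eq:functional} is multiplicative on vectors with disjoint supports. Comparing the equation at $tb+y$, $tb$ and $y$ gives
\[
  \pi_j(t)\,B'(b',\pi(y))=t\,B(b,y),
\]
where $B$ and $B'$ are the bilinear forms of $Q$ and $Q'$. If $B(b,y)=0$ for all $y\in C_0$, then $\psi_{C,Q}$ is a tensor product between $J$ and its complement, which is excluded. So $B(b,y)\neq0$ for some $y$, and $\pi_j$ is linear.

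\medskip
After applying squeezing maps, we may now assume that $\pi$ is the identity. Equation~\eqref{eq:functional} becomes $\sum_jf_j(\ell_j(x))=(Q'-Q)(x)/p$. Collect the terms whose forms are proportional. By lemma~\ref{lem:difference}, $Q'-Q=\sum_j\beta_j\ell_j^2$ for some $\beta_j\in\Fp$. The shears by $\beta_j$ send $\psi_{C,Q}$ to $\psi_{C,Q'}$.
\end{proof}

\subsection{Proofs of section~\ref{sec:gauss}}

\begin{proof}[Proof of lemma~\ref{lem:gaussfacts}]
By transitivity, we may take the vector against which we contract, or measure the overlap, to be the vacuum. Contraction with the vacuum sets some variables to zero, which proves the first claim.

The overlap with the vacuum has modulus $\det(1-A\bar A)^{1/4}$. A positive lower bound on it confines $A$ to a compact subset of the open unit ball, on which the vector depends continuously on $A$ and on the phase. This gives compactness. A convergent sequence eventually has overlap at least $1/2$ with one of its terms, so the set is closed.

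For the third claim, we use Williamson's normal form \cite{weedbrook}: a centred Gaussian state is conjugate, by a metaplectic unitary, to a product of thermal states. The largest eigenvalue of such a product is simple, and belongs to the vacuum.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:loopless}]
Let $\rho_j,\rho'_j$ be the reduced states, and let $K_j$ be the closure of the range of $\rho_j$, so that $\psi\in\bigotimes_jK_j$. Since $\|\psi'\|=1$, we have $\tr\rho_j(1-T_j^*T_j)=0$. Hence $T_j^*T_j\varphi=\varphi$ for $\varphi\in K_j$, and $\rho'_j=T_j\rho_jT_j^*$. For any set $I$ of parties and any $\varphi_i\in K_i$, it follows that the partial contractions satisfy
\begin{equation}\label{eq:covariant}
  \Bigl\langle\bigotimes_{i\in I}T_i\varphi_i,\ \psi'\Bigr\rangle=\Bigl(\bigotimes_{j\notin I}T_j\Bigr)\Bigl\langle\bigotimes_{i\in I}\varphi_i,\ \psi\Bigr\rangle .
\end{equation}

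Let $\mathcal G_j$ be the set of centred Gaussian vectors $\varphi\in K_j$ for which $T_j\varphi$ is also a centred Gaussian vector. By lemma~\ref{lem:gaussfacts}, it is closed. It contains the top eigenvector of $\rho_j$, since $T_j$ sends this to the top eigenvector of $\rho'_j$.

Consider the maximum of $|\langle\bigotimes_j\varphi_j,\psi\rangle|$ over $\varphi_j\in\mathcal G_j$. The overlaps are nonzero, so by lemma~\ref{lem:gaussfacts} a maximising sequence of product vectors has a convergent subsequence. Taking reduced states, each factor converges up to phases. So the maximum is attained, at vectors which we denote by $\varphi_j$.

Put $\xi_j\coloneqq\langle\bigotimes_{i\neq j}\varphi_i,\psi\rangle\in K_j$. By lemma~\ref{lem:gaussfacts} and equation~\eqref{eq:covariant}, the vector $\xi_j/\|\xi_j\|$ lies in $\mathcal G_j$. Substituting it for $\varphi_j$ changes the overlap from $|\langle\varphi_j,\xi_j\rangle|$ to $\|\xi_j\|$. By maximality and the Cauchy--Schwarz inequality, $\xi_j\propto\varphi_j$.

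Apply local metaplectic unitaries so that every $\varphi_j$ and every $T_j\varphi_j$ is the vacuum. Then $\psi=c\exp(z^\trans Az/2)$ and $\psi'=c\exp(z^\trans A'z/2)$, with the same constant $c$ by equation~\eqref{eq:covariant}. Now $\xi_j=c\exp(z_j^\trans A_{jj}z_j/2)$ is proportional to the vacuum, so $A_{jj}=0$. The same argument for $T_j\xi_j$ gives $A'_{jj}=0$.

Finally, contract all parties other than $i$ and $j$ with the vacuum. By equation~\eqref{eq:covariant}, $T_i\otimes T_j$ sends $\exp(z_i^\trans A_{ij}z_j)\in K_i\otimes K_j$ to $\exp(z_i^\trans A'_{ij}z_j)$. Contracting the former vector with $E_v$ at party $j$ gives $E_{A_{ij}\bar v}$. So, regarded as an antilinear map $\mathcal F(H_j)\to\mathcal F(H_i)$, this vector is $\Gamma(a_{ij})$, and its range lies in $K_i$. This proves equation~\eqref{eq:intertwine}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:rotation}]
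Let $w=a_{j_0j_1}a_{j_1j_2}\cdots a_{j_{r-1}j_0}$ be a closed word of even length $r\geq2$, and let $w'$ be the same word in the $a'_{ij}$. These are linear maps of norm less than one. We first show that $\tr w=\tr w'$.

If two consecutive indices agree, both words vanish. Otherwise, equation~\eqref{eq:intertwine} gives $\Gamma(w'^k)=T_{j_0}\Gamma(w^k)T_{j_0}^*$ and $T_{j_0}^*T_{j_0}\Gamma(w^k)=\Gamma(w^k)$ for all $k\geq1$. So the traces of $\Gamma(w^k)$ and $\Gamma(w'^k)$ agree, and $\det(1-w^k)=\det(1-w'^k)$ by equation~\eqref{eq:trace}.

Put $s_k\coloneqq\tr w^k-\tr w'^k$, which decays exponentially, and
\[
  D_k\coloneqq\sum_{d\geq1}\frac{s_{kd}}{d}=\tr\Log(1-w'^k)-\tr\Log(1-w^k).
\]
Then $D_k\in2\pi i\Z$ and $D_k\to0$, so $D_k=0$ for all large $k$. By M\"obius inversion, $s_k=\sum_d\mu(d)D_{kd}/d=0$ for all large $k$. Geometric sequences with distinct nonzero ratios are linearly independent on every tail. So $w$ and $w'$ have the same nonzero eigenvalues, with multiplicities, and $\tr w=\tr w'$.

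Now regard $H$ as a real Euclidean space. On it, consider the projections $\Pi_j$ onto $H_j$, multiplication by $i$, and the map $a\colon v\mapsto A\bar v$. These are respectively symmetric, skew-symmetric and symmetric. Replacing $a$ by $a'$ gives a second representation of the free real algebra on these generators. Both representations are semisimple, because their images are closed under transposition.

Since $i$ commutes with the $\Pi_j$ and anticommutes with $a$, every word is a real combination of words $\gamma\,\Pi_{j_0}a\Pi_{j_1}\cdots a\Pi_{j_r}$ with $\gamma\in\{1,i\}$. The real trace of such a word is zero if $j_0\neq j_r$. It is also zero if $r$ is odd, as the map is then antilinear. If $r=0$, it does not involve $a$. In the remaining case it is $2\operatorname{Re}(\gamma\tr w)$, for a word $w$ as above. So the two representations have the same character.

In characteristic zero, semisimple representations with the same character are isomorphic. An isomorphism also intertwines the transposes of the generators, so the orthogonal factor $u$ of its polar decomposition is again an isomorphism. As $u$ commutes with $i$ and with the $\Pi_j$, it is a direct sum of unitaries. The equation $uau^{-1}=a'$ says that $uAu^\trans=A'$.
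\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:gauss}]
Only the implication from condition 3 to condition 1 needs a proof. Local displacements are Gaussian, so we may assume that $\rho$ and $\rho'$ are centred. They have centred Gaussian purifications $\psi$ and $\psi'$, with $\sum_jm_j$ further modes held by a new party $0$ \cite{weedbrook}.

Suppose that $U^{(k)}\rho\,U^{(k)*}\to\rho'$ in trace norm, where $U^{(k)}=\bigotimes_{j=1}^nU_j^{(k)}$. The fidelity then tends to one. By Uhlmann's theorem \cite{uhlmann}, there are contractions $U_0^{(k)}$ on party $0$ such that
\[
  \Bigl\langle\psi',\Bigl(\bigotimes_{j=0}^nU_j^{(k)}\Bigr)\psi\Bigr\rangle\longrightarrow1 .
\]
Along a subsequence, each $U_j^{(k)}$ converges in the weak operator topology to a contraction $T_j$. The tensor products are uniformly bounded, and their matrix elements between product vectors converge. So they converge weakly to $\bigotimes_jT_j$. Hence $\langle\psi',(\bigotimes_jT_j)\psi\rangle=1$, which forces $\psi'=(\bigotimes_jT_j)\psi$.

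By propositions~\ref{prop:loopless} and~\ref{prop:rotation}, local metaplectic unitaries bring $\psi$ and $\psi'$ to loopless forms which differ by a local rotation $\bigotimes_j\Gamma(u_j)$ and a phase. So $\psi'=(\bigotimes_{j=0}^nG_j)\psi$ for Gaussian unitaries $G_j$. Tracing out party $0$ gives condition 1.
\end{proof}

\end{document}
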